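\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Unique operator space structure: a short proof]{A short proof that $\ell_\infty^2$ is the only two-dimensional subspace of $\ell_\infty^3$ with a unique operator space structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gupta, Mal, Misra and Ray recently proved that, up to isometry, $\ell_\infty^2$ is the only two-dimensional complex subspace of $\ell_\infty^3$ with a unique operator space structure. We give a proof that needs only linear algebra and the Cauchy--Schwarz inequality. For each of the other subspaces we write down a contractive linear map and a $2\times2$ matrix whose norm that map increases. The same formulas extend the theorem to two-dimensional subspaces of $\ell_\infty^n$, for every $n$.
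\end{abstract}
\maketitle

\section{Introduction}
This note concerns the main theorem of \cite{GMMR}: a two-dimensional subspace $X$ of complex $\ell_\infty^3$ has a unique operator space structure precisely when it is isometric to $\ell_\infty^2$. Uniqueness means that Paulsen's constant $\alpha(X)=\|\mathrm{id}:\mathrm{MIN}(X)\to\mathrm{MAX}(X)\|_{cb}$, introduced in \cite{Pa}, equals $1$. It holds for $\ell_\infty^2$ and $\ell_1^2$, and fails for every space of dimension at least three; see \cite[Chapter~3]{Pi}. In dimension two, the subspaces of $\mathcal M_2$ were treated in \cite{MPV}, and Ray \cite{Ray} found uncountably many further spaces with $\alpha=1$. The subspaces of $\ell_\infty^3$ are of interest because they escape the usual obstruction. Uniqueness implies the $2$-summing property \cite{BM}, and all of them have this property \cite[Proposition~4.4]{AFJS}.

The proof in \cite{GMMR} constructs a non-normal matrix $Y$ such that $(I,Y)$ is an extreme point of a certain matrix ball. It then passes to a Parrott homomorphism and uses Arveson's dilation theorem and Fuglede's theorem to show that complete contractivity would force $Y$ to be normal. The authors note that a factorization theorem of Paulsen could replace the dilation theorem.

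Our argument is a direct comparison of two norms, and uses neither extreme points nor any of these theorems. If $X$ is not isometric to $\ell_\infty^2$, we may take it to be spanned by $x=(1,1,p)$ and $y=(1,q,1)$ with $|p|,|q|<1$. Consider
\[
V=\begin{pmatrix}x&\epsilon(y-x)\\0&y\end{pmatrix}\in\mathcal M_2(X),\qquad \epsilon>0.
\]
Its norm in $\mathrm{MIN}(X)$ is $1+O(\epsilon^2)$. On the other hand, the contraction $u$ defined in \eqref{eq:u} sends it to a matrix whose norm exceeds $1$ by an amount of order $\epsilon$. Thus $u$ is not completely contractive. Since only three of the coordinates enter the definition of $u$, the argument also applies in $\ell_\infty^n$. To our knowledge this extension is new.

Some ingredients are borrowed. Lemma~\ref{lem:two} and its proof are standard; see \cite[Proposition~3.10]{Pi} for the statement, and \cite{BBM} for an earlier elementary treatment of this case of And\^o's theorem. Lemma~\ref{lem:basis} is a variant of the normal form used in \cite{AFJS} and \cite{GMMR}. The idea of testing on a matrix whose first coordinate is $I$ and whose second is non-normal comes from \cite{GMMR}, and rows have long been used to test complete contractivity, as in \cite{BM}. What we add is the map $u$ and the comparison of first and second order terms.

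We fix notation and choose the basis in Section~2, define $u$ in Section~3, and prove the theorem of \cite{GMMR} in Section~4. These sections rely on none of the results cited above. Section~5 gives the extension to $\ell_\infty^n$.

\section{Preliminaries}
\subsection{Operator space structures}\label{sec:oss}
All spaces are complex. For a linear map $\phi$ on $X$ and $V=(v_{kl})\in\mathcal M_m(X)$, write $\phi^{(m)}(V)=(\phi(v_{kl}))$. An \emph{operator space structure} on $X$ is the family of norms $V\mapsto\|\phi^{(m)}(V)\|$, $m\geq1$, determined by a linear isometry $\phi:X\to\mathcal B(\mathcal H)$. The structure is \emph{unique} if these norms do not depend on $\phi$.

Let $X\subseteq\ell_\infty^n$. For $V\in\mathcal M_m(X)$, let $V_j\in\mathcal M_m$ be the matrix formed by the $j$-th coordinates of the entries of $V$. The isometry $z\mapsto\operatorname{diag}(z)$ gives the structure $\mathrm{MIN}(X)$, with norms
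\[
\|V\|_{\min}=\max_j\|V_j\|.
\]
If $u$ is a matrix-valued linear contraction on $X$, made square by adding zeros if necessary, then $z\mapsto\operatorname{diag}(z)\oplus u(z)$ is another isometry. It gives $V$ the norm $\max\{\|V\|_{\min},\|u^{(m)}(V)\|\}$. To disprove uniqueness it is therefore enough to find $u$ and $V$ with $\|u^{(m)}(V)\|>\|V\|_{\min}$.

\begin{lem}\label{lem:two}
The space $\ell_\infty^2$ has a unique operator space structure.
\end{lem}
\begin{proof}
Let $\phi(z)=z_1S+z_2T$ be an isometry, so that $\phi^{(m)}(V)=V_1\otimes S+V_2\otimes T$. Compressing by unit vectors $\xi,\eta\in\mathbb C^m$ gives $\phi(\langle V_1\xi,\eta\rangle,\langle V_2\xi,\eta\rangle)$. Hence $\|\phi^{(m)}(V)\|\geq\|V\|_{\min}$.

For the reverse inequality, let $V_1,V_2$ be contractions. Each is the average of two unitaries (write its singular values as cosines), so we may assume that both are unitary. Multiplying by $V_1^*\otimes I$ and diagonalizing $V_1^*V_2$ turns $\phi^{(m)}(V)$ into a direct sum of operators $S+\lambda T$ with $|\lambda|=1$. Each of these has norm $1$.
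\end{proof}

\subsection{A basis for the subspaces of $\ell_\infty^3$}
\begin{lem}\label{lem:basis}
Let $X\subseteq\ell_\infty^3$ be two-dimensional and not isometric to $\ell_\infty^2$. After multiplying the coordinates by unimodular scalars, $X$ has a basis
\[
x=(1,1,p),\qquad y=(1,q,1),\qquad -1<p,q<1.
\]
\end{lem}
\begin{proof}
We may arrange that $X=\{z:a_1z_1=a_2z_2+a_3z_3\}$, where the $a_j$ are non-negative and not all zero. If $a_i\geq a_j+a_k$ for some ordering $i,j,k$ of the indices, then $|z_i|\leq\max\{|z_j|,|z_k|\}$ on $X$, and $z\mapsto(z_j,z_k)$ is an isometry onto $\ell_\infty^2$. So the $a_j$ satisfy the strict triangle inequalities, and we take $p=(a_1-a_2)/a_3$ and $q=(a_1-a_3)/a_2$.
\end{proof}

\section{A contractive linear map}
In this section and in Theorem~\ref{thm:counter}, $X$ is a subspace of $\ell_\infty^n$, $n\geq 3$, with a basis $x,y$ such that
\begin{equation}\label{eq:peak}
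x_1=y_1=1,\qquad |x_2|=|y_3|=1,\qquad\text{all other coordinates of $x$ and $y$ have modulus}<1.
\end{equation}
The basis in Lemma~\ref{lem:basis} is of this kind. Write the elements of $X$ as $z=\sigma x+\tau y$.

Since $x_1=y_1=1$ and $x_2\neq y_2$, the coordinates $z_1,z_2$ determine $z$. So do $z_1,z_3$. The Hermitian forms $\frac12(|z_1|^2+|z_2|^2)$ and $\frac12(|z_1|^2+|z_3|^2)$ are therefore positive definite on $X$. Fix $\delta>0$ so small that both stay positive when $\delta^2(|\sigma|^2+|\tau|^2)$ is subtracted. Taking square roots of the matrices of the two differences, we obtain linear maps $A,B:X\to\mathbb C^2$ with
\begin{equation}\label{eq:AB}
\begin{aligned}
\|Az\|_2^2+\delta^2(|\sigma|^2+|\tau|^2)&=\tfrac12(|z_1|^2+|z_2|^2),\\
\|Bz\|_2^2+\delta^2(|\sigma|^2+|\tau|^2)&=\tfrac12(|z_1|^2+|z_3|^2).
\end{aligned}
\end{equation}
Regarding $Az$ and $Bz$ as columns, define the $5\times2$ matrix
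\begin{equation}\label{eq:u}
u(z)=\begin{pmatrix}\delta\sigma&\delta\tau\\Az&0\\0&Bz\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:u}
The linear map $u$ is contractive.
\end{lem}
\begin{proof}
For $h\in\mathbb C^2$ we have $|\sigma h_1+\tau h_2|^2\leq(|\sigma|^2+|\tau|^2)(|h_1|^2+|h_2|^2)$. Hence, by \eqref{eq:AB},
\begin{align*}
\|u(z)h\|_2^2&=\delta^2|\sigma h_1+\tau h_2|^2+\|Az\|_2^2\,|h_1|^2+\|Bz\|_2^2\,|h_2|^2\\
&\leq\tfrac12(|z_1|^2+|z_2|^2)\,|h_1|^2+\tfrac12(|z_1|^2+|z_3|^2)\,|h_2|^2
\leq\|z\|_\infty^2\|h\|_2^2.\qedhere
\end{align*}
\end{proof}

\section{A counterexample}
\begin{lem}\label{lem:tri}
Let $M=\left(\begin{smallmatrix}a&b\\0&c\end{smallmatrix}\right)$, where $|a|,|c|\leq1$ and $\min\{|a|,|c|\}\leq\rho<1$. Then
\[
\|M\|^2\leq K:=1+\frac{|b|^2}{1-\rho^2}.
\]
\end{lem}
\begin{proof}
Transposing $M$ and interchanging the two basis vectors exchanges $a$ and $c$, so we may assume $|c|\leq\rho$. By the Cauchy--Schwarz inequality,
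\[
\|Mh\|_2^2\leq(|h_1|+|b||h_2|)^2+\rho^2|h_2|^2
\leq K\bigl(|h_1|^2+(1-\rho^2)|h_2|^2\bigr)+\rho^2|h_2|^2\leq K\|h\|_2^2.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:counter}
Suppose that $X$ has a basis satisfying \eqref{eq:peak}, and put
\[
V=\begin{pmatrix}x&\epsilon(y-x)\\0&y\end{pmatrix}.
\]
Then $\|u^{(2)}(V)\|>\|V\|_{\min}$ for all small $\epsilon>0$. Consequently, $X$ has more than one operator space structure.
\end{thm}
\begin{proof}
Let $\rho$ be the largest of those numbers $|x_j|,|y_j|$ that are less than $1$. We have $V_1=I$. For $j\geq2$, Lemma~\ref{lem:tri} applies to $V_j$ with $|b|\leq2\epsilon$. Thus
\begin{equation}\label{eq:upper}
\|V\|_{\min}^2\leq1+\frac{4\epsilon^2}{1-\rho^2}.
\end{equation}

Now apply $u^{(2)}(V)$ to $e_1\oplus e_2$, where $e_1,e_2$ is the standard basis of $\mathbb C^2$. The two components of the image are
\[
u(x)e_1+\epsilon\,u(y-x)e_2=\begin{pmatrix}\delta(1+\epsilon)\\Ax\\\epsilon B(y-x)\end{pmatrix}
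\qquad\text{and}\qquad
u(y)e_2=\begin{pmatrix}\delta\\0\\By\end{pmatrix}.
\]
By \eqref{eq:peak} and \eqref{eq:AB}, $\|Ax\|_2^2=\|By\|_2^2=1-\delta^2$. So the first component has squared norm at least $1+2\delta^2\epsilon$, and the second has norm $1$. Since $\|e_1\oplus e_2\|_2^2=2$,
\begin{equation}\label{eq:lower}
\|u^{(2)}(V)\|^2\geq1+\delta^2\epsilon.
\end{equation}
This exceeds the bound in \eqref{eq:upper} when $0<\epsilon<\delta^2(1-\rho^2)/4$. The last assertion follows from Lemma~\ref{lem:u} and Subsection~\ref{sec:oss}.
\end{proof}

\begin{thm}[{\cite[Theorem~5.4]{GMMR}}]\label{thm:main}
Let $X$ be a two-dimensional complex subspace of $\ell_\infty^3$. The operator space structure of $X$ is unique if and only if $X$ is isometric to $\ell_\infty^2$.
\end{thm}
\begin{proof}
One direction is Lemma~\ref{lem:two}. The other is Lemma~\ref{lem:basis} followed by Theorem~\ref{thm:counter}.
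\end{proof}

\begin{rem}
The counterexample in \cite[Theorem~5.1]{GMMR} is an $\mathcal M_2$-valued map on $X^*$, and the proof above gives such a map as well. Compose $u$ with the orthogonal projection onto a two-dimensional subspace of $\mathbb C^5$ containing the two displayed components. The result is a contraction $w:X\to\mathcal M_2$ that still satisfies \eqref{eq:lower}. We may view $w$ as an element of the unit ball of $\mathcal M_2(\mathrm{MIN}(X^*))$.

Define $L_V:X^*\to\mathcal M_2$ by $L_V(f)=f^{(2)}(V)$. Every $f$ in the unit ball of $X^*$ is an absolutely convex combination of coordinate functionals, so $\|L_V\|=\|V\|_{\min}$. Moreover, $L_V^{(2)}(w)$ is $w^{(2)}(V)$ with the tensor factors interchanged. Hence $L_V/\|V\|_{\min}$ is contractive on $\mathrm{MIN}(X^*)$ but not even $2$-contractive, and $\alpha(X^*)>1$.
\end{rem}

\section{Subspaces of $\ell_\infty^n$}
To pass from $\ell_\infty^3$ to $\ell_\infty^n$, we only need a replacement for Lemma~\ref{lem:basis}.

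\begin{thm}\label{thm:n}
Let $n$ be finite and let $X$ be a two-dimensional complex subspace of $\ell_\infty^n$. The operator space structure of $X$ is unique if and only if $X$ is isometric to $\ell_\infty^2$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:two} and Theorem~\ref{thm:counter}, it suffices to find a basis satisfying \eqref{eq:peak} when $X$ is not isometric to $\ell_\infty^2$. We may assume that no coordinate can be deleted without changing the norm on $X$. Then $n\geq3$, any two coordinate functionals are linearly independent on $X$, and for each $j$ there is $z\in X$ with $|z_j|>|z_k|$ for all $k\neq j$.

The lines $[z]$ through the origin of $X$ form a Riemann sphere. Let $F$ be the set of lines on which some three coordinates have equal modulus. This set is finite. Indeed, for distinct $i,j,k$ we have $z_k=az_i+bz_j$ on $X$ with $ab\neq0$. If $z\neq0$ and $|z_i|=|z_j|=|z_k|$, then the number $\lambda=z_j/z_i$, which determines $[z]$, lies on the circles $|\lambda|=1$ and $|a+b\lambda|=1$. These have different centres, so they meet in at most two points.

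The complement $\Omega$ of $F$ is therefore connected. It is covered by the relatively closed sets
\[
C_j=\{[z]\in\Omega:|z_j|=\|z\|_\infty\},\qquad 1\leq j\leq n.
\]
None of them is empty, because each coordinate strictly dominates the others on a non-empty open subset of the sphere. So the graph that joins $j$ to $k\neq j$ when $C_j$ meets $C_k$ is connected. As $n\geq3$, some vertex has two neighbours. After renumbering, there are $[x]\in C_1\cap C_2$ and $[y]\in C_1\cap C_3$, and we scale them so that $x_1=y_1=1$. Neither line belongs to $F$, so \eqref{eq:peak} holds. In particular, $x$ and $y$ are linearly independent.
\end{proof}

\begin{rem}
Finiteness is essential in Theorem~\ref{thm:n}. The spaces with $\alpha=1$ found in \cite{Ray} are the subspaces $\operatorname{span}\{1,z\}$ of $C(K)$, where $K$ is an arc of the unit circle, and none of them is isometric to $\ell_\infty^2$.
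\end{rem}

\begin{thebibliography}{9}
\bibitem{AFJS} A. Arias, T. Figiel, W. B. Johnson and G. Schechtman, \emph{Banach spaces with the $2$-summing property}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3835--3857.

\bibitem{BBM} B. Bagchi, T. Bhattacharyya and G. Misra, \emph{Some thoughts on Ando's theorem and Parrott's example}, Linear Algebra Appl. \textbf{341} (2002), 357--367.

\bibitem{BM} B. Bagchi and G. Misra, \emph{Contractive homomorphisms and tensor product norms}, Integral Equations Operator Theory \textbf{21} (1995), 255--269.

\bibitem{GMMR} R. Gupta, A. Mal, G. Misra and S. K. Ray, \emph{A two-dimensional subspace of $\ell_\infty^3$ has a unique operator space structure if and only if it is isometric to $\ell_\infty^2$}, arXiv:2610.26738 (2026).

\bibitem{MPV} G. Misra, A. Pal and C. Varughese, \emph{Contractivity and complete contractivity for finite dimensional Banach spaces}, J. Operator Theory \textbf{82} (2019), 23--47.

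\bibitem{Pa} V. I. Paulsen, \emph{Representations of function algebras, abstract operator spaces, and Banach space geometry}, J. Funct. Anal. \textbf{109} (1992), 113--129.

\bibitem{Pi} G. Pisier, \emph{Introduction to Operator Space Theory}, London Math. Soc. Lecture Note Ser. \textbf{294}, Cambridge University Press, 2003.

\bibitem{Ray} S. K. Ray, \emph{Unique operator space structures on a family of two dimensional Banach spaces}, arXiv:2610.04608 (2026).
\end{thebibliography}

\end{document}
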